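\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bd}[1]{\langle #1,#1'\rangle}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Gh}{\widehat G}

\title{A Short Proof of the Finite-Volume Criteria\\ for Anderson Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponential decay of the fractional moments of a random Green function can be
certified by a test in a single finite region. We give a short, self-contained
proof of the two criteria of this kind due to Aizenman, Schenker, Friedrich and
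Hundertmark, and of their converse, under the original hypotheses and with the
original thresholds or better. The uniform bound on the moments is obtained, at
all complex energies at once, from the Cauchy--Schwarz inequality. This also
shows that the two-site constant in the criteria equals the elementary one-site
constant. The bulk criterion is obtained by gluing the Green function of the
test region to a resampled copy of the full Green function, which yields a
closed inequality in one step. As a by-product, decay faster than
$|x-y|^{-2(d-1)}$ is seen to force exponential decay.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A random potential can confine a quantum particle. For lattice models this
effect is conveniently expressed through the fractional moments of the Green
function, introduced by Aizenman and Molchanov \cite{AM}. Consider the operator
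\begin{equation}
 H = T+\lambda V \qquad\text{on } \ell^2(\Z^d),
\end{equation}
where $T$ is the nearest-neighbor adjacency matrix, $\lambda>0$, and the
$V(x)$ are independent real random variables with a common law $\rho$. The
localization condition in question is that, for some $0<s<1$,
\begin{equation}\label{eq:fm}
 \E\,\big|\langle x|(H-z)^{-1}|y\rangle\big|^s \le A\,e^{-\mu|x-y|}.
\end{equation}
For regular $\rho$, its validity over a range of energies leads to pure point
spectrum \cite{AM} and to dynamical localization \cite{A94}.

Aizenman, Schenker, Friedrich and Hundertmark \cite{ASFH} proved that
\eqref{eq:fm} can be tested in one finite region, much as the decay of
correlations in a ferromagnet can \cite{Simon,Lieb}. Their proof starts from a
uniform bound on the moments, derived at real energies from a two-site Wegner
estimate and carried to complex energies by subharmonicity. Two resolvent
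expansions then bound the Green function by that of a domain with a hole in
it. For the bulk criterion, a third expansion and a second round of decoupling
refill the hole. The resulting inequality is iterated. Expositions are found
in \cite{Stolz} and \cite[Ch.~11]{AW}, and adaptations to other models in
\cite{AENSS,ETV,SWZ}.

The proof given here is simpler in two respects.
\begin{itemize}
\item[i.] \emph{The uniform bound is a Cauchy--Schwarz inequality.}
The two-site average of an off-diagonal entry is the mutual Riesz energy of
$\rho$ and a weighted M\"obius image of $\rho$, and these two measures have
the same energy. This replaces both the Wegner estimate and the subharmonicity
argument, and it gives the optimal constant.
\item[ii.] \emph{For the bulk criterion no hole is made.}
Outside the test region, any solution of the exterior equation can serve in
the expansion. We use the full Green function with the potential resampled
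inside the region. It is independent of the original interior potential, and
it has the law of the function being estimated. The third expansion and the
second round of decoupling disappear.
\end{itemize}

Several ingredients are not new. The geometry used for Theorem~\ref{thm:1},
the decoupling argument of Lemma~\ref{lem:dec}, the iteration and the argument
for the converse are those of \cite{ASFH}, where the double expansion is
related to work of von Dreifus \cite{vD}. Thus Theorem~\ref{thm:1} gains from
(i) only, and Theorem~\ref{thm:2} from both (i) and (ii). The closest
precedent for (ii) is the continuum analysis of \cite{AENSS}, where couplings
near the boundaries are resampled and H\"older's inequality is applied, with
$s<1/3$. The facts behind (i), namely Riesz's composition formula and the
invariance of energy under the Kelvin transform, are classical \cite{Landkof}.
We are not aware of their earlier use for this purpose. When the test region
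is a single site, a short proof using only one-site averages is given in
\cite{Sch}. None of the results of these works is assumed below.

\subsection{The finite-volume criteria}

Fix $0<s<\tau\le1$. The regularity conditions of \cite{ASFH} are the following.
\begin{description}
\item[$R_1(\tau)$:] There is $C<\infty$ with
$\rho(a-\epsilon,a+\epsilon)\le C\epsilon^\tau$ for all $a\in\R$ and
$\epsilon>0$.
\item[$R_2(s)$:] There is $D_s<\infty$, taken to be minimal, such that for $X$
of law $\rho$ and all $a_1,a_2,a_3\in\C$,
\begin{equation}\label{eq:R2}
 \E\Big(\frac1{|X-a_1|^s}\,\frac{|X-a_2|^s}{|X-a_3|^s}\Big)
 \le D_s\;\E\Big(\frac1{|X-a_1|^s}\Big)\;
 \E\Big(\frac{|X-a_2|^s}{|X-a_3|^s}\Big).
\end{equation}
\end{description}
The choice $a_2=a_3$ shows that $D_s\ge1$. Let $X,Y$ be independent with law
$\rho$, and let $C_s$ be the supremum of
\begin{equation}\label{eq:Cs}
 \E\,\Big|\big[(B+\operatorname{diag}(X,Y))^{-1}\big]_{ij}\Big|^s
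\end{equation}
over $i,j\in\{1,2\}$ and all self-adjoint $2\times2$ matrices $B$. Set
\[
 K=C_s/\lambda^s,\qquad \Kt=D_s^2\,C_s/\lambda^s .
\]

For $\Omega\subset\Z^d$, finite or not, let $H_\Omega$ be the restriction of
$H$ to $\ell^2(\Omega)$. Let $G_\Omega(x,y;z)$ be the kernel of
$(H_\Omega-z)^{-1}$, set to zero unless $x,y\in\Omega$, and put
\[
 g_\Omega(x,y;z)=\E\,|G_\Omega(x,y;z)|^s .
\]
The subscript is dropped when $\Omega=\Z^d$. At a real energy $E$, we take
$g_\Omega(x,y;E)$ to mean $\limsup_{\eta\to0}g_\Omega(x,y;E+i\eta)$, so that a
bound on it covers both boundary values $E\pm i0$. For finite $\Omega$ this is
just the expectation at $E$, as we check in Section~\ref{sec:proofs}.

We write $|x|$ for the $\ell^1$ norm, $\Gamma(U)$ for the set of
nearest-neighbor pairs $\bd u$ with $u\in U$ and $u'\notin U$, and $U^+$ for
$U$ together with its neighbors. Throughout, $\Lambda$ is a finite set
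containing $0$, and $L=\max\{|u|:u\in\Lambda^+\}$.

The first criterion gives decay in every domain.

\begin{thm}\label{thm:1}
Assume $R_1(\tau)$. Suppose that for some $z\in\C$ and $b\in(0,1)$,
\begin{equation}\label{eq:cond1}
 K\,|\Gamma(\Lambda^+)|\;\max_{W\subset\Lambda}
 \sum_{\bd u\in\Gamma(\Lambda)} g_W(0,u;z)\ \le\ b .
\end{equation}
Then for all $\Omega\subset\Z^d$ and all $x,y$,
\begin{equation}\label{eq:concl1}
 g_\Omega(x,y;z)\ \le\ K\,b^{\,|x-y|/(L+1)-1}.
\end{equation}
\end{thm}

The second tests $\Lambda$ alone, without its subsets, and gives decay in the
bulk. It is stated in terms of
\[
 \dist_\Omega(x,y)=\min\big\{|x-y|,\ \dist(x,\Omega^c)+\dist(y,\Omega^c)\big\},
\]
which equals $|x-y|$ when $\Omega=\Z^d$.

\begin{thm}\label{thm:2}
Assume $R_1(\tau)$ and $R_2(s)$. Suppose that for some $z\in\C$ and
$b\in(0,1)$,
\begin{equation}\label{eq:cond2}
 \big(1+2\Kt\,|\Gamma(\Lambda)|\big)
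 \sum_{\bd u\in\Gamma(\Lambda)} g_\Lambda(0,u;z)\ \le\ b .
\end{equation}
Then for all $\Omega\subset\Z^d$ and all $x,y\in\Omega$,
\begin{equation}\label{eq:concl2}
 g_\Omega(x,y;z)\ \le\ K\,b^{\,\dist_\Omega(x,y)/L-2}.
\end{equation}
In particular, \eqref{eq:fm} holds.
\end{thm}

Theorem~\ref{thm:1} is Theorem~1.1 of \cite{ASFH}. Theorem~\ref{thm:2}
contains their Theorem~1.2, whose hypothesis is the more restrictive
\begin{equation}\label{eq:old}
 \big(1+\Kt\,|\Gamma(\Lambda)|\big)^2
 \sum_{\bd u\in\Gamma(\Lambda)} g_\Lambda(0,u;z)\ <\ 1 .
\end{equation}
Their Theorem~1.3 is the following converse.

\begin{thm}\label{thm:3}
Assume $R_1(\tau)$ and $R_2(s)$. Suppose that at some $z\in\C$ one has
$g(x,y;z)\le Ae^{-\mu|x-y|}$ for all $x,y$, with $A<\infty$ and $\mu>0$. Then
\eqref{eq:old} holds with $\Lambda=[-\ell,\ell]^d$ for all large $\ell$.
\end{thm}

The three theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:impl}
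gives a test in terms of the infinite-volume Green function, and shows that a
test passed at one real energy yields \eqref{eq:fm} uniformly in a strip. We
stay in the setting of these theorems. The variants in \cite[Sect.~3]{ASFH},
such as magnetic fields and long-range hopping, are not treated.

\section{Proofs of the main results}\label{sec:main}

\subsection{Notation and the Schur formula}

Until stated otherwise, $z$ is a fixed non-real number and is omitted from the
notation. All resolvents are then bounded, and $G_\Omega(x,y)=G_\Omega(y,x)$
because $H_\Omega$ is real. When working in $\ell^2(\Omega)$, we extend
functions by zero and read $\delta_w$ as $0$ for $w\notin\Omega$. We write
$f\cdot f'=\sum_w f(w)f'(w)$, with no conjugation, and use
$|\sum a_j|^s\le\sum|a_j|^s$ without comment.

For finite $S\subset\Omega$ and $S'=\Omega\setminus S$, block inversion gives
\begin{equation}\label{eq:schur}
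 [G_\Omega]_{S\times S}=(\lambda V|_S+B_S)^{-1},\qquad
 B_S=T_{SS}-z-T_{SS'}\,G_{S'}\,T_{S'S}.
\end{equation}
The matrix $B_S$ is complex symmetric and does not involve $V|_S$. For
$S=\{w\}$ it is a non-real number, and the full block inverse reads
\[
 G_\Omega(x,y)=G_{S'}(x,y)+\frac{h(x)h(y)}{\lambda V(w)+B_S},
 \qquad h=\delta_w-G_{S'}T\delta_w .
\]
Hence every entry of $G_\Omega$, as a function of one variable $V(w)$, has the
form
\begin{equation}\label{eq:mob}
 \alpha+\frac{\beta}{V(w)-\gamma},\qquad \gamma\notin\R,
\end{equation}
with $\alpha=0$ for the entries in row or column $w$. We call functions of the
form \eqref{eq:mob}, constants included, \emph{fractional linear}.

\subsection{Key lemmas}

The first lemma says that an average over two sites is no larger than the worst
average over one.

\begin{lem}\label{lem:apriori}
Assume $R_1(\tau)$, and let $c_s=\sup_{a\in\R}\E|X-a|^{-s}$. Then
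$c_s<\infty$, and \eqref{eq:Cs} is at most $c_s$ for every complex matrix $B$
with $|B_{12}|=|B_{21}|$. Consequently $C_s=c_s$, and for all $\Omega,p,p'$,
\begin{equation}\label{eq:apriori}
 \E\big(|G_\Omega(p,p')|^s\ \big|\ V(w),\,w\ne p,p'\big)\le K .
\end{equation}
\end{lem}

\begin{proof}
Integrating the distribution function gives
$c_s\le1+C\int_1^\infty t^{-\tau/s}\,dt<\infty$. The bound
$\E|X-a|^{-s}\le c_s$ holds for complex $a$ as well, since
$|X-a|\ge|X-\operatorname{Re}a|$. Put
\[
 m(Y)=-B_{11}+\frac{B_{12}B_{21}}{Y+B_{22}},\qquad
 \theta(Y)=\frac{|B_{12}|}{|Y+B_{22}|}.
\]
The determinant of $B+\operatorname{diag}(X,Y)$ is $(Y+B_{22})(X-m(Y))$. It is
almost surely non-zero, since $\rho$ has no atoms. The $(1,1)$ entry of the
inverse is $1/(X-m(Y))$, so its $s$-th moment is at most $c_s$. The same holds
for the $(2,2)$ entry, with the roles of $X$ and $Y$ exchanged.

The off-diagonal entries have modulus $\theta(Y)/|X-m(Y)|$. We may assume
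$B_{12}\ne0$. Direct subtraction gives
\begin{equation}\label{eq:kelvin}
 |m(Y)-m(Y')|=\theta(Y)\,\theta(Y')\,|Y-Y'| .
\end{equation}
Next, for a suitable positive multiple $k(\zeta)$ of $|\zeta|^{-1-s/2}$,
\begin{equation}\label{eq:riesz}
 |a-a'|^{-s}=\int_\C k(\zeta-a)\,k(\zeta-a')\,d^2\zeta
 \qquad(a,a'\in\C).
\end{equation}
Indeed, the integral converges for $a\ne a'$, is invariant under rigid motions,
and is homogeneous of degree $-s$. Let
\[
 f_1(\zeta)=\E\,k(\zeta-X),\qquad
 f_2(\zeta)=\E\big[\theta(Y)^s\,k(\zeta-m(Y))\big],
\]
and let $X',Y'$ be independent copies of $X,Y$. By Tonelli's theorem,
\eqref{eq:riesz} and \eqref{eq:kelvin},
\[
 \int f_1^2=\E\frac1{|X-X'|^s}\le c_s,\qquad
 \int f_2^2=\E\frac{\theta(Y)^s\theta(Y')^s}{|m(Y)-m(Y')|^s}
 =\E\frac1{|Y-Y'|^s}\le c_s .
\]
The Cauchy--Schwarz inequality now gives
\[
 \E\frac{\theta(Y)^s}{|X-m(Y)|^s}=\int f_1f_2\le c_s .
\]

Self-adjoint matrices satisfy $|B_{12}|=|B_{21}|$, so $C_s\le c_s$, and real
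diagonal matrices show that $C_s\ge c_s$. Complex symmetric matrices satisfy
the condition too, so \eqref{eq:apriori} follows from \eqref{eq:schur} with
$S=\{p,p'\}$ and $B=B_S/\lambda$. For $p=p'$ only the one-site bound is needed.
\end{proof}

For example, $C_s=1/(1-s)$ when $\rho$ is uniform on $[-1,1]$.

The second lemma is deterministic. It recovers the Green function from two
approximate solutions, one with its source at $x$ and one with its source at $y$.

\begin{lem}\label{lem:glue}
Let $x,y\in\Omega$, and let $\phi,\psi$ be in the domain of $H_\Omega$, with
$\psi(x)=0$. Define the residuals $r=(H_\Omega-z)\phi-\delta_x$ and
$q=(H_\Omega-z)\psi-\delta_y$. Then
\begin{equation}\label{eq:glue}
 G_\Omega(x,y)=-\,\phi\cdot q\ +\ r\cdot G_\Omega\,q .
\end{equation}
\end{lem}

\begin{proof}
Evaluating $\psi=G_\Omega\delta_y+G_\Omega q$ at $x$ gives
$G_\Omega(x,y)=-(G_\Omega\delta_x)\cdot q$. Now substitute
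$G_\Omega\delta_x=\phi-G_\Omega r$ and use the symmetry of $G_\Omega$.
\end{proof}

Our approximate solutions are all obtained by truncation. Suppose that
$p\in U\subset\Omega$ and that $f\in\ell^2(\Omega)$ solves
$(T+\lambda V-z)f=\delta_p$ at the sites of $U$. Then $V1_Uf\in\ell^2$, so
$1_Uf$ is in the domain of $H_\Omega$. The truncation is felt only across the
bonds leaving $U$, and the residual is
\begin{equation}\label{eq:cut}
 (H_\Omega-z)(1_Uf)-\delta_p
 =\sum_{\bd v\in\Gamma(U)}\big[f(v)\,\delta_{v'}-f(v')\,\delta_v\big].
\end{equation}
For $f=G_U\delta_p$ the second term in the bracket vanishes.

The third lemma is the only place where $R_2(s)$ enters. It is not needed for
Theorem~\ref{thm:1}.

\begin{lem}\label{lem:dec}
Assume $R_1(\tau)$ and $R_2(s)$. Let $F$ be a function of $V$, and possibly of
other variables independent of $V$, which is fractional linear in each $V(w)$
separately. Then for all $\Omega,p,p'$,
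\[
 \E\,|G_\Omega(p,p')\,F|^s\le\Kt\;\E|F|^s .
\]
\end{lem}

\begin{proof}
In \eqref{eq:R2} the ratio $(X-a_2)/(X-a_3)$ may be replaced by any function
of the form \eqref{eq:mob}. This follows by homogeneity if $\alpha\ne0$, and
by letting $\alpha\to0$ otherwise. As a function of $V(p)$, the entry
$G_\Omega(p,p')$ is a multiple of $1/(V(p)-\gamma)$. So, at the cost of a
factor $D_s$, we may replace $V(p)$ by an independent copy in $G_\Omega(p,p')$
while leaving $F$ unchanged. If $p'\ne p$, do the same with $V(p')$. Then
integrate over the copies using \eqref{eq:apriori}.
\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:1} for non-real $z$]
Let $0,y\in\Omega$ with $|y|>L$. Put $W=\Omega\cap\Lambda$ and
$U=\Omega\setminus\Lambda^+$. Take $\phi=G_W\delta_0$ and $\psi=G_U\delta_y$.
By \eqref{eq:cut}, both residuals are supported in the layer
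$\Lambda^+\setminus\Lambda$. Thus $\phi\cdot q=0$, and \eqref{eq:glue} reads
\[
 G_\Omega(0,y)=\sum_{\bd u\in\Gamma(\Lambda)}\ \sum_{\bd v\in\Gamma(\Lambda^+)}
 G_W(0,u)\,G_\Omega(u',v)\,G_U(v',y).
\]
The outer factors are independent of each other and do not involve $V(u')$ or
$V(v)$. By \eqref{eq:apriori}, each term has $s$-th moment at most
$K\,g_W(0,u)\,g_U(v',y)$. Hence \eqref{eq:cond1} gives
\begin{equation}\label{eq:step1}
 g_\Omega(0,y)\le b\max_{|w|\le L+1}g_U(w,y).
\end{equation}
It follows by induction on $n$ that $g_\Omega(x,y)\le Kb^n$ for all $\Omega$
and all $x,y$ with $|x-y|\ge n(L+1)$. The case $n=0$ is \eqref{eq:apriori},
and the inductive step is \eqref{eq:step1} translated to $x$. This proves
\eqref{eq:concl1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2} for non-real $z$]
Let $\Lambda^+\subset\Omega$ and $y\in\Omega\setminus\Lambda$. Let $V'$ be an
independent copy of $V$. Denote by $\Gh$ the Green function in $\Omega$ for
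the potential that equals $V'$ on $\Lambda$ and $V$ elsewhere. Then $\Gh$ has
the law of $G_\Omega$ and is independent of $G_\Lambda$. Moreover,
$\Gh\delta_y$ solves the original equation at the sites of
$\Omega\setminus\Lambda$. Take
\[
 \phi=G_\Lambda\delta_0,\qquad \psi=1_{\Omega\setminus\Lambda}\,\Gh\delta_y .
\]
By \eqref{eq:cut} and \eqref{eq:glue}, with all sums over $\Gamma(\Lambda)$,
\begin{multline}\label{eq:main}
 G_\Omega(0,y)=-\sum_{\bd u}G_\Lambda(0,u)\,\Gh(u',y)\\
 +\sum_{\bd u}\sum_{\bd v}G_\Lambda(0,u)
 \Big[G_\Omega(u',v)\,\Gh(v',y)-G_\Omega(u',v')\,\Gh(v,y)\Big].
\end{multline}
Consider a product $F=G_\Lambda(0,u)\,\Gh(w,y)$. No potential variable enters
both factors. Therefore $F$ is fractional linear in each variable, and
$\E|F|^s=g_\Lambda(0,u)\,g_\Omega(w,y)$. For each bond $\bd u$, the right side
of \eqref{eq:main} contains one such product on its own, and
$2|\Gamma(\Lambda)|$ such products multiplied by an entry of $G_\Omega$.
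Lemma~\ref{lem:dec} and \eqref{eq:cond2} give
\begin{equation}\label{eq:step2}
 g_\Omega(0,y)\le b\max_{w\in\Lambda^+}g_\Omega(w,y).
\end{equation}

We claim that $g_\Omega(x,y)\le Kb^n$ whenever $\dist_\Omega(x,y)>(n+1)L$.
For $n=0$ this is \eqref{eq:apriori}. For $n\ge1$ we have $|x-y|>2L$, and one
of the two points is at distance more than $L$ from $\Omega^c$. By symmetry we
may assume that this point is $x$. Then \eqref{eq:step2}, translated to $x$,
applies. It gains a factor $b$ and moves $x$ by at most $L$, which lowers
$\dist_\Omega(x,y)$ by at most $L$. The claim follows by induction. To obtain
\eqref{eq:concl2}, take $n=\lceil\dist_\Omega(x,y)/L\rceil-2$, or use
\eqref{eq:apriori} if this number is negative.
\end{proof}

\begin{proof}[Real energies in Theorems~\ref{thm:1} and \ref{thm:2}]
Let $E\in\R$ and let $W$ be finite. Then $\det(H_W-E)$ is a non-zero
polynomial in independent variables without atoms, so it is almost surely
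non-zero. Hence $G_W(x,y;z)\to G_W(x,y;E)$ almost surely as $z\to E$ through
non-real values. The $s$-th powers are uniformly integrable, by
Lemma~\ref{lem:apriori} applied with an exponent in $(s,\tau)$. Thus
$g_W(x,y;z)\to\E|G_W(x,y;E)|^s$.

Consequently, if \eqref{eq:cond1} or \eqref{eq:cond2} holds at $E$, then for
each $b'\in(b,1)$ it holds with $b'$ at all non-real $z$ in some disc around
$E$. Apply the non-real case at $z=E+i\eta$, let $\eta\to0$, and then let
$b'\downarrow b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
For non-real $z$, take $\Omega=\Z^d$, $U=\Lambda$ and $f=G\delta_0$ in
\eqref{eq:cut}. Restricting to $\Lambda$ and applying $G_\Lambda$ gives
\[
 G_\Lambda(0,u)=G(0,u)+\sum_{\bd v\in\Gamma(\Lambda)}G_\Lambda(u,v)\,G(0,v'),
 \qquad u\in\Lambda .
\]
By Lemma~\ref{lem:dec}, $g_\Lambda(0,u)\le g(0,u)+\Kt\sum_{\bd v}g(0,v')$.
This inequality passes to real energies on taking upper limits. For
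$\Lambda=[-\ell,\ell]^d$ and $N=|\Gamma(\Lambda)|=2d(2\ell+1)^{d-1}$, the left
side of \eqref{eq:old} is therefore at most $N(1+\Kt N)^3Ae^{-\mu\ell}$, which
tends to $0$.
\end{proof}

\section{Some implications}\label{sec:impl}

\subsection{Power decay implies exponential decay}

Resampling can be used on both sides of the cut. The result is a test that
involves only the infinite-volume Green function.

\begin{thm}
Assume $R_1(\tau)$ and $R_2(s)$, and let $z\in\C$. Let $N=|\Gamma(\Lambda)|$,
and let $M$ be the maximum of $g(0,w;z)$ over the endpoints $w$ of the bonds
in $\Gamma(\Lambda)$. If $N(1+4\Kt N)M\le b$ for some $b\in(0,1)$, then
$g(x,y;z)\le K\,b^{\,|x-y|/L-2}$ for all $x,y$.
\end{thm}

\begin{proof}
For non-real $z$, follow the proof of Theorem~\ref{thm:2} with $\Omega=\Z^d$
and the same $\psi$, but take $\phi=1_\Lambda\check G\delta_0$. Here
$\check G$ is the Green function for the potential that equals $V$ on
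$\Lambda$ and $V'$ elsewhere. Both $\check G$ and $\Gh$ have the law of $G$,
and they depend on disjoint sets of variables.

By \eqref{eq:cut}, each residual has $2N$ terms. Thus $\phi\cdot q$ consists
of $N$ products $\check G(0,w)\,\Gh(w',y)$, where $w,w'$ are endpoints of
bonds in $\Gamma(\Lambda)$, and $r\cdot Gq$ consists of $4N^2$ such products,
each multiplied by an entry of $\pm G$. Lemma~\ref{lem:dec} gives
\eqref{eq:step2}, and the iteration is unchanged.

If $z=E$ is real and $b'\in(b,1)$, then the hypothesis holds with $b'$ at
$E+i\eta$ for all small $\eta\ne0$. Let $\eta\to0$ and then $b'\downarrow b$.
\end{proof}

At an energy where exponential decay fails, one therefore has
$M\ge c\,\ell^{-2(d-1)}$ for every cube $[-\ell,\ell]^d$ with $\ell\ge1$,
where $c=c(d,\Kt)>0$. The corresponding exponent in
\cite[Theorem~4.1]{ASFH} is $4(d-1)$.

\subsection{Uniformity off the real axis}

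Suppose that \eqref{eq:cond1} or \eqref{eq:cond2} holds at a real energy $E$.
We saw that the corresponding decay then holds, with common constants, in a
disc $|z-E|<2\epsilon$. As noted in \cite{ASFH}, the Combes--Thomas argument
\cite{CT} covers the region $|\operatorname{Im}z|\ge\epsilon$. Choose $\nu>0$
with $2d(e^\nu-1)\le\epsilon/2$, and put $\chi(w)=\min\{|w-y|,|x-y|\}$. Then
$\|e^{\nu\chi}H_\Omega e^{-\nu\chi}-H_\Omega\|\le\epsilon/2$. Hence
$\|e^{\nu\chi}G_\Omega e^{-\nu\chi}\|\le2/\epsilon$, and
\[
 |G_\Omega(x,y;z)|\le(2/\epsilon)\,e^{-\nu|x-y|}.
\]
Together, the two bounds give \eqref{eq:fm} with a single pair $A,\mu$
throughout the strip $|\operatorname{Re}z-E|\le\epsilon$.

\end{document}
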